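\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title{Scalar curvature rigidity in the uniform topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove scalar curvature rigidity for continuous metrics and Lipschitz spin maps, when the target is a product of convex hypersurfaces, symmetric spaces and manifolds with nonnegative curvature operator and nonzero Euler characteristic. This answers a question of Gromov for these targets. We also remove the Euler characteristic assumption from the Goette--Semmelmann theorem for metrics in a $C^0$-neighborhood of the given one, when the fundamental group is finite.
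\end{abstract}

\maketitle

\section{Introduction}

Llarull's theorem says that one cannot enlarge the round metric on a sphere without lowering its scalar curvature somewhere \cite{Ll}. Goette and Semmelmann extended it to area-nonincreasing spin maps whose target has nonnegative curvature operator and nonzero Euler characteristic \cite{GS}. Several classes of targets with vanishing Euler characteristic have since been added. These include convex hypersurfaces \cite{LSW}, their products \cite{FSS,LZ} and, most recently, all compact symmetric spaces \cite{CLTZ}.

Frenck, Schick and Sch\"onlinner single out two remaining problems \cite[Section 2]{FSS}. One concerns regularity. Gromov asked whether rigidity persists for maps that are merely Lipschitz. This is known when the target is a round sphere, and the problem is to prove it for the more general targets. The other problem is to allow an arbitrary metric of nonnegative curvature operator on an odd dimensional sphere. There one knows of no suitable $K$-theory cycle, and hence of no general way to produce a harmonic spinor.

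We solve the first problem, allowing the metric on the domain to be merely continuous as well. We solve the second problem for comparison metrics in a $C^0$-neighborhood of the given metric.

Let $R$ denote scalar curvature. A map $f : N \to M$ between oriented manifolds is spin if $f^* w_2(M) = w_2(N)$.

\begin{definition} \label{weak}
Let $N$ be a closed $n$-manifold with a continuous Riemannian metric $g$, and let $\sigma \in C^0(N)$. We say that $R_g \ge \sigma$ weakly if there are smooth metrics $g_j$, converging uniformly to $g$, such that $\max(\sigma - R_{g_j}, 0) \to 0$ in $L^{n/2}$.
\end{definition}

In particular, this holds if $R_{g_j} \ge \sigma - o(1)$ uniformly, the condition familiar from \cite{BG,LT}.

Call a closed connected oriented Riemannian manifold a {\em model} if it is finitely covered by a Riemannian product, each factor of which is
\begin{enumerate}
\item[(a)] a closed oriented manifold with nonnegative curvature operator and nonzero Euler characteristic,
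\item[(b)] a smooth closed convex hypersurface in a Euclidean space, or
\item[(c)] a simply connected compact symmetric space.
\end{enumerate}

\begin{theorem} \label{thmA}
Let $(M, g_M)$ be a model of dimension $n \ge 3$. Let $N$ be a closed connected oriented $n$-manifold with a continuous metric $g$. Let $f : N \to M$ be a continuous spin map of class $W^{1,n}$ and of nonzero degree, with $|\Lambda^2 df| \le 1$ almost everywhere. Suppose that $R_g \ge \sigma$ weakly, where $\sigma \ge R_M \circ f$. \\
1. We have $\sigma = R_M \circ f$. \\
2. If $0 < \Ric_M < \frac12 R_M g_M$ then $f$ is a covering map and a local isometry of metric spaces.
\end{theorem}

Here $|\Lambda^2 df|$ is the operator norm. Every $1$-Lipschitz map satisfies the assumptions on the regularity of $f$ and on $\Lambda^2 df$. The Ricci condition is the one that appears in the smooth theorem of \cite{GS}. It follows from $\Ric_M > 0$ unless the product consists of a single factor of type (a).

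Section \ref{sect2} contains the proof. Index theory is only applied to smooth data, where it bounds the lowest eigenvalue of a scalar operator. The bound passes to rough data and is saturated by $f$. Varying $f$ then shows that it solves an elliptic system, and this prevents it from folding.

In Section \ref{sect3} we turn to general metrics. Let $\cW = (d+d^*)^2 - \nabla^* \nabla$ be the Weitzenb\"ock endomorphism on differential forms.

\begin{theorem} \label{thmB}
Let $(M, g_0)$ be a closed connected Riemannian manifold of dimension $n \ge 3$ with finite fundamental group. There is an $\epsilon > 0$ such that the following holds for every smooth metric $g$ with $|g - g_0|_{g_0} < \epsilon$ and $R_g \ge R_{g_0}$. \\
1. If $g_0$ has nonnegative curvature operator and $\Lambda^2 g \ge \Lambda^2 g_0$ then $R_g = R_{g_0}$. If in addition $0 < \Ric_{g_0} < \frac12 R_{g_0} g_0$ then $g = g_0$. \\
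2. If the endomorphism $\cW$ of $g_0$ is positive in degrees $1, \ldots, n-1$ and $g \ge g_0$ then $g = g_0$.
\end{theorem}

There is no assumption on the Euler characteristic of $M$, on the pinching of $g_0$, or on the derivatives of $g$. Part 1 applies to all metrics of positive curvature operator on odd dimensional spheres, and to their products. Part 2 applies to every closed $3$-manifold of positive Ricci curvature. We do not know whether the condition $|g - g_0|_{g_0} < \epsilon$ can be dropped, so the global form of the second problem is not settled here.

The harmonic spinor in the proof of Theorem \ref{thmB} does not come from an index. Because the Levi-Civita connection of $g_0$ is torsion-free, the twisting connection has a deformation that leaves its curvature unchanged to first order. Differentiating the Lichnerowicz formula along this deformation gives a conservation law. Proposition \ref{harm} shows that if the curvature term in the Lichnerowicz formula is nonnegative, then the conservation law forces one of the small Dirac eigenvalues to vanish.

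The closest predecessors of Theorem \ref{thmA} have the round sphere as target. Cecchini--Hanke--Schick \cite{CHS} and Cecchini--Hanke--Schick--Sch\"onlinner \cite{CHSS} treated Lipschitz maps and Sobolev metrics, using Dirac operators with rough coefficients and the theory of quasiregular maps; see also \cite{Baer}. Lee and Tam treated continuous metrics, using the Ricci flow and the harmonic map heat flow \cite{LT}. The twisting bundles and the curvature estimate in Sections \ref{s21} and \ref{s22} are taken from \cite{CLTZ,FSS,GS,LSW,LZ}. For Theorem \ref{thmB}, the closest results are the global theorems for special targets cited above, along with a mod $2$ version in \cite{GS}. On a round sphere, our deformation of the connection is the Killing connection that underlies \cite{LSW}. The use of Simon's estimates \cite{Si} to study scalar curvature under $C^0$-convergence follows Bamler \cite{Bam} and Burkhardt-Guim \cite{BG}.

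\section{Continuous metrics and Sobolev maps} \label{sect2}

Section \ref{s21} fixes notation and gives the pointwise estimates. Section \ref{s22} proves an eigenvalue inequality for smooth data, which is extended to rough data in Section \ref{s23}. Theorem \ref{thmA} is proved in Section \ref{s24}.

\subsection{Background} \label{s21}

Clifford multiplication is skew-Hermitian, with $c(v)^2 = -|v|^2$. Given an orthonormal frame $\{e_i\}$, write $c_i = c(e_i)$. For a $2$-form $\beta$, put $c(\beta) = \sum_{i<k} \beta_{ik} c_i c_k$ and $|\beta|^2 = \sum_{i<k} \beta_{ik}^2$. Then
\begin{equation} \label{square}
c(\beta)^2 = -|\beta|^2 + c(\beta \wedge \beta).
\end{equation}

The transition maps between local spinor bundles of an oriented manifold $M$ satisfy the cocycle condition up to signs, and these signs represent $w_2(M)$. A {\em twisting bundle} $W$ on $M$ will mean a system of local Hermitian bundles with unitary connection, whose transition maps have the same sign defect. Its curvature $F$ and its Chern character are globally defined. If $f : N \to M$ is a smooth spin map then $S_N \otimes f^* W$ can be assembled into a Dirac bundle on $N$, to which the index theorem applies in its usual form \cite[Chapter 4]{BGV}. The Lichnerowicz formula reads
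\begin{equation} \label{lich}
D^2 = \nabla^* \nabla + \frac14 R_N + \cF, \qquad \cF = \sum_{i<k} c_i c_k \, F(df(e_i), df(e_k)).
\end{equation}

Suppose that the curvature operator $\cR$ of $M$ is nonnegative. At any point we can write $\cR = \sum_a \alpha_a \otimes \alpha_a$ for some $2$-forms $\alpha_a$. Taking the trace and using the Bianchi identity gives
\begin{equation} \label{bianchi}
\sum_a |\alpha_a|^2 = \frac12 R_M, \qquad \sum_a \alpha_a \wedge \alpha_a = 0.
\end{equation}
For a linear map $P : T_xN \to T_yM$, put
\begin{equation} \label{Phi}
\kappa(P) = \sum_{i,k} \langle \cR(Pe_i \wedge Pe_k), Pe_i \wedge Pe_k \rangle = 2 \sum_a |P^* \alpha_a|^2,
\qquad \Phi(P) = \sqrt{R_M(y) \, \kappa(P)}.
\end{equation}

\begin{definition}
A twisting bundle $W$ on $M$ is admissible if at each point one can write $\cR = \sum_a \alpha_a \otimes \alpha_a$ and $F = \sum_a \alpha_a \otimes \rho_a$, where the $\rho_a$ are skew-Hermitian and
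\begin{equation} \label{adm}
\sum_a |\rho_a w|^2 \le \frac18 R_M |w|^2 \quad \text{for all } w \in W.
\end{equation}
\end{definition}

The next two lemmas are versions of estimates in \cite[Section 1]{GS} and \cite[Section 2.4]{CLTZ}.

\begin{lemma} \label{est}
If $W$ is admissible then $\cF \ge - \frac14 \Phi(df)$.
\end{lemma}
\begin{proof}
Put $\beta_a = f^* \alpha_a$, so that $\cF = \sum_a c(\beta_a) \rho_a$. For $r > 0$, equations (\ref{square}), (\ref{bianchi}) and (\ref{adm}) give
\[
0 \le - \sum_a \big( r c(\beta_a) - \rho_a \big)^2 \le \frac{r^2}{2} \kappa(df) + 2 r \cF + \frac18 R_M.
\]
Divide by $2r$ and optimize over $r$.
\end{proof}

\begin{lemma} \label{alg}
Suppose that $\dim N = \dim M$ and $|\Lambda^2 P| \le 1$. Then $\Phi(P) \le R_M(y)$. If equality holds and $0 < \Ric_M < \frac12 R_M g_M$ at $y$ then $P$ is an isometry.
\end{lemma}
\begin{proof}
Choose orthonormal bases with $Pe_i = \mu_i u_i$ and $\mu_1 \ge \ldots \ge \mu_n \ge 0$. Let $K_{ik} \ge 0$ be the sectional curvature of $u_i \wedge u_k$. Then $\kappa(P) = \sum_{i \neq k} K_{ik} \mu_i^2 \mu_k^2 \le R_M(y)$.

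In the equality case, $\mu_i \mu_k = 1$ whenever $K_{ik} > 0$. If $\mu_1 > 1$ then $\mu_i < 1$ for $i \ge 2$. Hence $K_{ik} = 0$ for $i, k \ge 2$ and $R_M = 2 \Ric_M(u_1, u_1)$, which is excluded. Thus all $\mu_i \le 1$. As $\Ric_M > 0$, for each $i$ some $K_{ik}$ is positive, so $\mu_i = 1$.
\end{proof}

\subsection{An eigenvalue inequality} \label{s22}

In Sections \ref{s22} and \ref{s23}, $M$ is an $n$-dimensional product of factors of types (a), (b) and (c), with $n \ge 3$. The manifold $N$ is closed, connected, oriented and $n$-dimensional.

\begin{lemma} \label{cycle}
There are a torus $T$, of some dimension $q \ge 0$, and twisting bundles $W^\pm$ on $M \times T$ such that \\
1. The component of $\ch(W^+) - \ch(W^-)$ in $\HH^*(M; \R) \otimes \HH^q(T; \R)$ is a nonzero element of $\HH^n(M; \R) \otimes \HH^q(T; \R)$. \\
2. The restrictions of $W^\pm$ to each $M \times \{t\}$ are admissible.
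\end{lemma}
\begin{proof}
Both properties are preserved by graded exterior tensor products, so we can assume that there is only one factor, now of any dimension $n$.

For type (a), let $T$ be a point and let $W^\pm$ be the half-spinor bundles. The class in part 1 is the Euler class, up to sign. We have $\rho_a = - \frac12 c(\alpha_a)$, and (\ref{adm}) follows from (\ref{square}) and (\ref{bianchi}).

For the other types, recall that a map $\gamma : M \to U(V)$ defines by clutching a bundle $V_\gamma$ on $M \times S^1$. Its Chern character is $\dim V + \ch^{odd}(\gamma) \cup [dt]$. It has a connection whose restrictions to the slices are $d + t \omega$, with $\omega = \gamma^{-1} d\gamma$ and $t \in [0,1]$. The curvature of $d + t \omega$ is $-t(1-t) \, \omega \wedge \omega$.

For type (b), we can assume that $n$ is odd, as otherwise $M$ is of type (a). Let $V$ be a half-spinor module of $\R^{n+1}$, let $\nu$ be the unit normal of $M$ and put $\gamma = c(e) c(\nu)$ for a fixed unit vector $e$. This is the composite of the Gauss map with the generator of $K^{-1}(S^n)$, so $\ch^{odd}(\gamma)$ is a nonzero class of degree $n$. Take $W^+ = V_\gamma$ and $W^- = 0$. Since $\omega = - c(\nu) c(d\nu)$, the Gauss equation gives $(\omega \wedge \omega)(v,w) = 2 c(\cR(v \wedge w))$. Hence $\rho_a = -2t(1-t) c(\alpha_a)$, which satisfies (\ref{adm}).

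For type (c), we use the following result of \cite[Definition 2.8 and Section 3]{CLTZ}. Write $M = G/K$ and ${\mathfrak g} = {\mathfrak k} \oplus {\mathfrak p}$, with an invariant inner product on ${\mathfrak g}$ that induces the metric. Let $\widehat K$ be the spin double cover of $K$ for the isotropy representation. Then there are a graded unitary $\widehat K$-module $V_0$, on which the kernel of $\widehat K \to K$ acts by the sign character, and unitary $G$-modules $V_1, \ldots, V_q$, such that
\begin{itemize}
\item $(\ch(V_0^+) - \ch(V_0^-)) \prod_{j=1}^q \ch^{odd}(\gamma_j)$ is a nonzero class of degree $n$, where $\gamma_j : M \to U(V_j)$ is induced by the Cartan embedding, and
\item the Casimir operator of ${\mathfrak k}$ on $V_0 \otimes V_1 \otimes \ldots \otimes V_q$ is at most $\frac18 R_M$.
\end{itemize}
Let $W^\pm$ be the tensor product of the twisting bundle associated to $V_0^\pm$ with the bundles $(V_j)_{\gamma_j}$, using one circle for each $j$. Then part 1 holds. Let $\{z_a\}$ be an orthonormal basis of $[{\mathfrak p}, {\mathfrak p}]$ and let $\pi_j$ denote the representation on $V_j$. We can take $\alpha_a(v,w) = \langle [v,w], z_a \rangle$. As $\gamma_j^{-1} d\gamma_j(v) = 2 \pi_j(v)$ at the basepoint, we have
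\[
\rho_a = - \pi_0(z_a) - \sum_{j=1}^q s_j \pi_j(z_a), \qquad s_j = 4 t_j (1 - t_j) \in [0,1].
\]
The Casimir bound gives (\ref{adm}) when all $s_j = 1$. The set of tuples $(\rho_a)$ that satisfy (\ref{adm}) is convex and invariant under unitary conjugation. Since $\pi_j(z_a)$ is traceless for $j \ge 1$, averaging over $U(V_j)$ replaces $s_j$ by $0$. Thus (\ref{adm}) holds at all vertices of $[0,1]^q$, and hence on the whole cube.
\end{proof}

Given a continuous metric $g$ on $N$ and $V \in L^\infty(N)$, put
\begin{equation}
\lambda_g(V) = \inf_{\|u\|_2 = 1} \int_N \left( 4 |du|^2 + V u^2 \right) \dvol_g.
\end{equation}
The infimum is over $u \in H^1(N)$, and it is attained.

\begin{proposition} \label{smooth}
If $g$ is smooth and $f : N \to M$ is a smooth spin map of nonzero degree then $\lambda_g(R_g - \Phi(df)) \le 0$.
\end{proposition}
\begin{proof}
Give $N \times T$ the metric $g + \ell^2 g_T$, with $g_T$ flat and $\ell \ge 1$. By part 1 of Lemma \ref{cycle}, its dimension is even and
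\[
\int_{N \times T} \widehat A(N) \cup (f \times \Id)^* \left( \ch(W^+) - \ch(W^-) \right)
\]
is a nonzero multiple of $\deg f$. Hence one of the two twisted Dirac operators on $N \times T$ has a nonzero harmonic section $\psi$. The terms of $\cF$ that involve a torus direction are $O(\ell^{-1})$. The sum of the others is estimated by Lemma \ref{est}. From (\ref{lich}) and the Kato inequality,
\[
0 \ge \int_{N \times T} \left( 4 \big| d|\psi| \big|^2 + (R_g - \Phi(df) - C \ell^{-1}) |\psi|^2 \right)
\ge \left( \lambda_g(R_g - \Phi(df)) - C \ell^{-1} \right) \|\psi\|_2^2.
\]
Now let $\ell \to \infty$.
\end{proof}

\subsection{Passage to rough data} \label{s23}

\begin{proposition} \label{rough}
Let $g$ be a continuous metric on $N$ with $R_g \ge \sigma$ weakly. Let $\phi : N \to M$ be a continuous spin map of class $W^{1,n}$ and of nonzero degree, with $\Phi(d\phi) \in L^\infty$. Then $\lambda_g(\sigma - \Phi(d\phi)) \le 0$.
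\end{proposition}
\begin{proof}
Put $V = \sigma - \Phi(d\phi)$ and suppose that $\lambda_g(V) > 0$. Since $V$ is bounded, there is a $\delta > 0$ with $\int_N (4 |du|^2 + V u^2) \dvol_g \ge \delta \|u\|_{H^1}^2$ for all $u$.

Take $g_j$ as in Definition \ref{weak}. Mollifying $\phi$ in an ambient Euclidean space and projecting back to $M$ gives smooth maps $\phi_j \to \phi$ in $C^0 \cap W^{1,n}$. They are homotopic to $\phi$ for large $j$. The function $\Phi$ depends continuously on $P$ and on the metric of $N$, and $\Phi(P) \le C |P|^2$. Hence $\Phi_{g_j}(d\phi_j) \to \Phi_g(d\phi)$ in $L^{n/2}$. It follows that
\[
R_{g_j} - \Phi_{g_j}(d\phi_j) \ge V - \eta_j, \qquad \|\eta_j\|_{n/2} \to 0.
\]
The H\"older and Sobolev inequalities, and the uniform convergence of $g_j$, now give
\[
\int_N \left( 4 |du|_{g_j}^2 + (R_{g_j} - \Phi_{g_j}(d\phi_j)) u^2 \right) \dvol_{g_j} \ge (\delta - o(1)) \|u\|_{H^1}^2.
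\]
This contradicts Proposition \ref{smooth}.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}} \label{s24}

Replace $M$ by its product cover, and $N$ by a component of the pullback cover on which the degree is nonzero. It is enough to prove the theorem in this case, since a local homeomorphism between closed connected manifolds is a covering map.

By Lemma \ref{alg}, $\sigma \ge R_M \circ f \ge \Phi(df)$ almost everywhere. By Proposition \ref{rough}, a minimizer for $\lambda_g(\sigma - \Phi(df))$ must then be constant, and
\begin{equation} \label{sat}
\sigma = R_M \circ f = \Phi(df)
\end{equation}
almost everywhere. This proves part 1.

Now assume the Ricci condition. By (\ref{sat}) and Lemma \ref{alg}, $df$ is an isometry almost everywhere. In particular, $f$ is Lipschitz. This alone would allow $f$ to have folds.

\begin{lemma} \label{EL}
Let $U \subset N$ be a small coordinate ball that $f$ maps into a small coordinate ball of $M$. There are functions $B_b \in L^\infty(U)$ such that
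\begin{equation} \label{system}
\int_U \left( 2 g^{ik} (\Ric_M)_{ab}(f) \, \partial_i f^a \, \partial_k \xi^b + B_b \xi^b \right) \dvol_g = 0
\end{equation}
for every compactly supported Lipschitz map $\xi : U \to \R^n$.
\end{lemma}
\begin{proof}
For small $t$, let $f_t$ be $f + t \xi$ on $U$ and $f$ elsewhere. In coordinates, $\Phi$ is a function of $(x,y,P)$. Near the set where $P$ is an isometry it is smooth in $(y,P)$, with derivatives that are continuous in $x$, because $\kappa$ and $R_M$ are positive there. From (\ref{Phi}), its $P$-derivative at an isometry is $\dot P \mapsto 2 \sum_i \Ric_M(Pe_i, \dot P e_i)$. Using (\ref{sat}), we get
\[
\sigma - \Phi(df_t) = - t Z + O(t^2)
\]
in $L^\infty$, where $Z$ is the integrand of (\ref{system}) with $B_b = \partial \Phi / \partial y^b$.

If $\|V\|_\infty$ is small and $\overline V$ is the mean value of $V$ then the Poincar\'e inequality implies that $\lambda_g(V) \ge \overline V - C \|V\|_\infty^2$. Proposition \ref{rough} applies to $f_t$, since it does not require the map to be area-nonincreasing. Thus $- t \overline Z \le C t^2$ for both signs of $t$, and $\overline Z = 0$.
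\end{proof}

\begin{lemma} \label{blow}
If $x_j \neq x_j'$ are points of $N$ with $d_g(x_j, x_j') \to 0$ then
\[
\frac{d_M(f(x_j), f(x_j'))}{d_g(x_j, x_j')} \to 1.
\]
\end{lemma}
\begin{proof}
It suffices to prove this along a subsequence, so assume that $x_j \to x$. Choose coordinates in which $g(x)$ and $g_M(f(x))$ are the identity matrix. Put $r_j = |x_j - x_j'|$ and
\[
f_j(z) = r_j^{-1} \left( f(x_j + r_j z) - f(x_j) \right).
\]
These maps are uniformly Lipschitz. A subsequence converges to a map $f_\infty : \R^n \to \R^n$, locally uniformly and weakly in $H^1_{loc}$. Rescaling (\ref{system}) gives
\begin{equation} \label{rescaled}
\int a_j(df_j, d\xi) \, dz = O(r_j) \, \|\xi\|_{1}.
\end{equation}
Here $a_j$ converges locally uniformly to the constant positive definite form $a(P,P') = 2 \sum_i \Ric_{f(x)}(Pe_i, P'e_i)$. Passing to the limit shows that $f_\infty$ is harmonic.

Next take $\xi = \zeta (f_j - f_\infty)$ in (\ref{rescaled}), for a cutoff function $\zeta \ge 0$. This gives $\int \zeta \, a(df_j, df_j - df_\infty) \to 0$. By weak convergence, $\int \zeta \, a(df_\infty, df_j - df_\infty) \to 0$ as well. Hence $df_j \to df_\infty$ strongly in $L^2_{loc}$, and so $df_\infty$ takes values in $O(n)$. As in the usual proof of Liouville's theorem, $0 = \Delta |df_\infty|^2 = 2 |\nabla df_\infty|^2$. Thus $f_\infty$ is a linear isometry. Evaluating $f_j$ at the unit vectors $r_j^{-1}(x_j' - x_j)$ proves the lemma.
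\end{proof}

Lemma \ref{blow} implies that $f$ is locally injective and preserves the lengths of curves. By invariance of domain, it is a local homeomorphism. It is therefore a covering map and a local isometry. This proves Theorem \ref{thmA}.

\section{General targets} \label{sect3}

Section \ref{s31} introduces the Dirac operators and the conservation law. Section \ref{s32} gives the control on their eigenvalues that we need. In Section \ref{s33} we produce a harmonic section, and in Section \ref{s34} we deduce Theorem \ref{thmB}.

Throughout, $(M, g_0)$ is closed, connected and oriented, of dimension $n \ge 3$. Nothing is assumed about its curvature before Section \ref{s34}.

\subsection{Background} \label{s31}

Put $E = \Lambda^* T^*M \otimes \C$, with the inner product and the connection $\nabla^0$ induced by $g_0$. Identify vectors and covectors using $g_0$, and put
\[
c_0(v) = v \wedge \; - \; \iota_v, \qquad \widehat c(v) = v \wedge \; + \; \iota_v.
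\]
Let $\Gamma$ be $(-1)^p$ on $p$-forms. The operators $c_0(v)$, $\widehat c(w)$ and $\Gamma$ mutually anticommute. The twisting curvature of the Dirac bundle $(E, c_0, \nabla^0)$ is
\begin{equation} \label{Ftw}
F(v,w) = \frac12 \, \widehat c(\cR(v \wedge w)).
\end{equation}

Given another smooth metric $g$, write $g(v,w) = g_0(bv, bw)$ with $b$ positive and $g_0$-symmetric. The connection $b \nabla^g b^{-1}$ on $TM$ preserves $g_0$, so it has the form $\nabla^{g_0} + \tau$ for a $1$-form $\tau$ with skew-symmetric values. With $\{u_i\}$ a $g_0$-orthonormal frame, put
\[
c(v) = c_0(bv), \qquad \nabla = \nabla^0 + \frac14 \sum_{i,k} g_0(\tau u_i, u_k) \, c_0(u_i) c_0(u_k).
\]
This makes $E$ a Dirac bundle over $(M,g)$. Locally, we have changed the metric in the spinor factor and left the twisting factor alone. In particular, the twisting curvature is still (\ref{Ftw}). Let $D_g$ be the Dirac operator and let $\cF_g$ be its curvature term in (\ref{lich}). Then $D_g$ anticommutes with $\Gamma$, and $D_{g_0} = d + d^*$. From now on $\{e_i\}$ is a $g$-orthonormal frame. We write $(\cdot, \cdot)$ and $\| \cdot \|$ for the $L^2$-inner product and norm of $g$, the former being antilinear in its first slot.

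Consider the endomorphism-valued $1$-form
\begin{equation}
A(v) = \Gamma \, \widehat c(v).
\end{equation}
Its values are skew-Hermitian and commute with Clifford multiplication. Hence for $s \in \R$, the connection $\nabla + sA$ is again a unitary Clifford connection. Its Dirac operator is $D_g + s \Theta_g$, where $\Theta_g = \sum_i c_i A(e_i)$. The endomorphism $\Theta_g$ is Hermitian, commutes with $\Gamma$ and involves no derivatives of $g$. On $p$-forms,
\begin{equation} \label{Theta}
\Theta_{g_0} = (-1)^p (n - 2p).
\end{equation}

Given an $E$-valued $1$-form $\xi$, put $c\xi = \sum_i c_i \xi(e_i)$ and $\xi^\circ(v) = \xi(v) + \frac1n c(v) c\xi$. Thus $\xi^\circ$ is the orthogonal projection of $\xi$ onto the kernel of $c$. Define a Hermitian form by
\begin{equation} \label{Q}
Q(\xi, \zeta) = (c\xi, c\zeta) - (\xi, \zeta) = \frac{n-1}{n} (c\xi, c\zeta) - (\xi^\circ, \zeta^\circ).
\end{equation}
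The Lichnerowicz formula says that $Q(\nabla \psi, \nabla \chi) = (\psi, (\frac14 R_g + \cF_g) \chi)$.

\begin{lemma} \label{cons}
For every smooth metric $g$ and all $\psi, \chi \in C^\infty(M; E)$,
\[
Q(\nabla \psi, A \chi) + Q(A \psi, \nabla \chi) = 0.
\]
\end{lemma}
\begin{proof}
The form $A$ is parallel for the Levi-Civita connection of $g_0$. As this connection is torsion-free, $d^{\nabla^0} A = 0$. The values of $\nabla - \nabla^0$ commute with those of $A$, so $d^\nabla A = 0$ too. The twisting curvature of $\nabla + sA$ is therefore
\begin{equation} \label{Fs}
F_s = F + s^2 A \wedge A.
\end{equation}
By the Lichnerowicz formula for $\nabla + sA$, the polynomial $Q(\nabla \psi + sA\psi, \nabla \chi + sA\chi)$ has no term linear in $s$.
\end{proof}

\subsection{Control of the eigenvalues} \label{s32}

The coefficients of $D_g$ contain first derivatives of $g$. Hence uniform closeness of the metrics does not make $D_g$ a small perturbation of $D_{g_0}$. A lower bound on the scalar curvature compensates for this.

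\begin{lemma} \label{spec}
Let $g_j$ be smooth metrics that converge uniformly to $g_0$, with $R_{g_j} \ge -K$ for some constant $K \ge 0$. Fix $s \in \R$. Let $J$ be a bounded open interval whose endpoints are not eigenvalues of $D_{g_0} + s \Theta_{g_0}$. Then for large $j$, the operators $D_{g_j} + s \Theta_{g_j}$ and $D_{g_0} + s \Theta_{g_0}$ have the same number of eigenvalues in $J$, counted with multiplicity.
\end{lemma}
\begin{proof}
Write $g = g_j$ and $\delta = \sup |g - g_0|_{g_0}$, which we can assume to be positive and small. Constants below are independent of $j$. Let $g(t)$ solve the Ricci--DeTurck flow with background $g_0$,
\[
\partial_t g(t) = -2 \Ric_{g(t)} + {\mathcal L}_X g(t), \qquad g(0) = g,
\]
where $X$ is the $g(t)$-trace of $\nabla^{g(t)} - \nabla^{g_0}$. Put $h = g(t) - g_0$. Simon proved that if $\delta$ is small then the solution exists and is smooth on a time interval that only depends on $g_0$, where it satisfies $\frac12 g_0 \le g(t) \le 2 g_0$ and $|(\nabla^{g_0})^k h| \le C_k t^{-k/2}$ for all $k$ \cite[Theorem 1.1]{Si}.

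In terms of $g_0$-covariant derivatives, the flow equation has the form
\[
\partial_t h = g(t)^{ab} \nabla_a \nabla_b h + O(1 + |\nabla h|^2).
\]
Hence $(\partial_t - g(t)^{ab} \nabla_a \nabla_b) |h|^2 \le C |h|$ as long as $|h|$ is small, and the maximum principle gives $|h| \le \delta + Ct$. Interpolating between this and the bound for $k = 4$, we find that for $0 < t \le \delta$,
\begin{equation} \label{interp}
|h| \le C \delta, \qquad |\nabla h| \le C \delta^{3/4} t^{-1/2}, \qquad |\nabla^2 h| \le C \delta^{1/2} t^{-1}.
\end{equation}
In particular, $g(\delta)$ tends to $g_0$ in $C^1$ as $j \to \infty$. Its operator then tends to that of $g_0$ in the norm of maps from $H^1$ to $L^2$, so the conclusion of the lemma holds for $g(\delta)$. It remains to show that the eigenvalues move little during the time $[0, \delta]$.

The flow preserves the lower bound on scalar curvature. Together with (\ref{interp}), this gives $0 \le R + K \le a/t$ on $(0, \delta]$, where $a = C \delta^{1/2} < \frac12$. Put $I(t) = \int_M (R + K) \dvol_{g(t)}$. Then
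\[
I' = \int_M \left( 2 |\Ric|^2 - R (R + K) \right) \dvol_{g(t)} \ge 2 \|\Ric\|^2 - \frac{a}{t} I.
\]
Therefore $2 \int_0^\delta t^a \|\Ric\|^2 \, dt \le \delta^a I(\delta) \le C a \delta^{a-1}$. By the Cauchy--Schwarz inequality,
\begin{equation} \label{ricint}
\int_0^\delta \|\Ric\| \, dt \le \left( C a \delta^{a-1} \cdot \frac{\delta^{1-a}}{1-a} \right)^{1/2} \le C \delta^{1/4}.
\end{equation}

Label the eigenvalues of $D_{g(t)} + s \Theta_{g(t)}$ in increasing order, continuously in $t$. Each of them is locally Lipschitz in $t$. For the rest of the proof, $\nabla$ denotes the Clifford connection of this operator and $\cF_s$ its curvature term. The Bourguignon--Gauduchon variation formula \cite{BoG} is local, and is unchanged by a fixed twisting connection. It says that for almost every $t$ there is a unit eigensection $\psi$ for the eigenvalue $\lambda(t)$ such that
\begin{equation} \label{var}
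\lambda' = - \frac12 \int_M \langle \partial_t g, S \rangle \dvol_{g(t)}, \qquad
S(v,w) = \frac12 \re \langle c(v) \nabla_w \psi + c(w) \nabla_v \psi, \psi \rangle.
\end{equation}
Suppose that $|\lambda| \le \Lambda$. Since $R \ge -K$, the Lichnerowicz formula gives $\|\nabla \psi\| \le C_\Lambda$ and, weakly, $\Delta |\psi| \ge - C_\Lambda |\psi|$. The metrics $g(t)$ have a uniform Sobolev constant, so Moser iteration gives $\sup |\psi| \le C_\Lambda$.

To handle the Lie derivative term, we compute the divergence of $S$. For the first summand, commute derivatives and use the eigenvalue equation. For the second, use the Lichnerowicz formula. The curvature of $g(t)$ only enters through Clifford multiplication by the vectors $\Ric(w)$ and $Rw$, which is skew-Hermitian and drops out. The result is
\[
2 (\Div S)(w) = \re \Big\langle \sum_i c_i F_s(e_i, w) \psi + c(w) \cF_s \psi, \psi \Big\rangle.
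\]
Thus $|\Div S| \le C |\psi|^2$. After an integration by parts, (\ref{var}) gives
\[
|\lambda'| \le C_\Lambda \left( \|\Ric\| + \sup |X| \right).
\]
As $|X| \le C |\nabla^{g_0} h|$, equations (\ref{interp}) and (\ref{ricint}) show that an eigenvalue varies by at most $C_\Lambda \delta^{1/4}$ while it lies in $[-\Lambda, \Lambda]$. Choosing $\Lambda$ with $\overline J \subset (-\Lambda, \Lambda)$ finishes the proof.
\end{proof}

\subsection{Existence of a harmonic section} \label{s33}

\begin{proposition} \label{harm}
Suppose that $b_1(M) = 0$. There is an $\epsilon > 0$ such that if $g$ is a smooth metric with $|g - g_0|_{g_0} < \epsilon$ and $\frac14 R_g + \cF_g \ge 0$ then $\Ker(D_g) \neq 0$.
\end{proposition}
\begin{proof}
If not, there are smooth metrics $g_j \to g_0$ in $C^0$ such that $\frac14 R_{g_j} + \cF_{g_j} \ge 0$ and $D_j = D_{g_j}$ is invertible. The endomorphisms $\cF_{g_j}$ are uniformly bounded, so the scalar curvatures are uniformly bounded below and Lemma \ref{spec} applies. Write $\Theta_j = \Theta_{g_j}$.

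Choose $r > 0$ such that $0$ is the only eigenvalue of $d + d^*$ in $[-2r, 2r]$. Let $V_j$ be the sum of the eigenspaces of $D_j$ with eigenvalue in $(-2r, 2r)$. It is invariant under $D_j$ and $\Gamma$. By Lemma \ref{spec}, $\dim V_j = \sum_p b_p(M)$ for large $j$, and the norm of $D_j$ on $V_j$ tends to zero. Let $\overline\Theta_j : V_j \to V_j$ be $\Theta_j$ followed by orthogonal projection onto $V_j$.

\begin{lemma} \label{compress}
The eigenvalues of $\overline\Theta_j$ converge to the numbers $(-1)^p (n-2p)$, taken with multiplicities $b_p(M)$.
\end{lemma}
\begin{proof}
The operators $\Theta_j$ are uniformly bounded, and $|D_j| \ge 2r$ on $V_j^\perp$. First order perturbation theory therefore gives constants $s_0, C > 0$ with the following property. For $0 < s < s_0$ and large $j$, the ordered eigenvalues of $D_j + s \Theta_j$ in $(-r,r)$ are within $Cs^2$ of those of $D_j \big|_{V_j} + s \overline\Theta_j$. The same holds for $g_0$, where the relevant subspace consists of the harmonic forms and (\ref{Theta}) applies. Fix $s$ and let $j \to \infty$. By Lemma \ref{spec}, the ordered eigenvalues of $\overline\Theta_j$ are within $2Cs + o(1)$ of the stated numbers. Now let $s \to 0$.
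\end{proof}

As $b_0(M) = 1$, there are unit eigenvectors $\chi_j$ of $\overline\Theta_j$ whose eigenvalues tend to $n$. We can take each $\chi_j$ to be either even or odd. Write $V_j = V_j' \oplus V_j''$ for the decomposition by parity, labelled so that $\chi_j \in V_j'$. We claim that for large $j$,
\begin{equation} \label{lower}
\overline\Theta_j \ge -(n-3) \quad \text{on } V_j''.
\end{equation}
Indeed, $b_1(M) = b_{n-1}(M) = 0$, and $|n - 2p| \le n-4$ for $2 \le p \le n-2$. Hence the only limit in Lemma \ref{compress} that can be at most $-(n-3)$ is the value $-n$, which occurs when $p = n$ is even. Suppose that $n$ is even. By (\ref{Theta}), $|\Theta_j| \le n - 2 + o(1)$ pointwise on odd forms. It follows that $\chi_j$ is even, that $V_j''$ consists of odd forms, and that no eigenvalue on $V_j''$ can approach $-n$. This proves (\ref{lower}).

Since $D_j$ is invertible on $V_j$, we can define a linear map $L_j : V_j \to V_j$ by
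\begin{equation}
(D_j \psi, L_j \chi) = Q(\nabla \psi, A \chi), \qquad \psi, \chi \in V_j.
\end{equation}
It preserves parity, because both $D_j$ and $A$ reverse parity. Lemma \ref{cons} says that
\begin{equation} \label{skew}
(D_j \psi, L_j \chi) + (L_j \psi, D_j \chi) = 0.
\end{equation}

By assumption, $Q(\nabla \psi, \nabla \psi) \ge 0$. From (\ref{Q}), this means that $\|(\nabla \psi)^\circ\|^2 \le \frac{n-1}{n} \|D_j \psi\|^2$. Also from (\ref{Q}),
\[
\Big( D_j \psi, L_j \chi - \frac{n-1}{n} \overline\Theta_j \chi \Big) = - \big( (\nabla \psi)^\circ, (A\chi)^\circ \big).
\]
Let $\chi \in V_j$ be a unit vector and put $x = \frac1n (\chi, \Theta_j \chi)$. Since $|A(v) \chi| = |v|_{g_0} |\chi|$, we have
\[
\|(A\chi)^\circ\|^2 = \|A \chi\|^2 - \frac1n \|\Theta_j \chi\|^2 \le n (1 - x^2) + o(1).
\]
As $D_j \psi$ ranges over all of $V_j$, we conclude that
\begin{equation} \label{key}
\Big\| L_j \chi - \frac{n-1}{n} \overline\Theta_j \chi \Big\|^2 \le (n-1)(1 - x^2) + o(1),
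\end{equation}
uniformly in $\chi$.

In particular, the maps $L_j$ are uniformly bounded, and $\|L_j \chi_j - (n-1) \chi_j\| \to 0$. Since $\dim V_j'$ is bounded, the determinant of $L_j - (n-1)$ on $V_j'$ tends to zero. Hence there are nonzero $\psi_j \in V_j'$ and $z_j \in \C$ with $L_j \psi_j = z_j \psi_j$ and $z_j \to n-1$. Put $\phi_j = D_j \psi_j / \|D_j \psi_j\| \in V_j''$. Applying (\ref{skew}) to $\psi_j$ and $\phi_j$ gives
\begin{equation} \label{partner}
(\phi_j, L_j \phi_j) = - \overline{z_j} \to -(n-1).
\end{equation}
Pass to a subsequence along which $\frac1n (\phi_j, \Theta_j \phi_j)$ converges to some $x$. By (\ref{lower}), $x \in [-1 + \frac3n, 1]$. Equations (\ref{key}) and (\ref{partner}) give
\[
(n-1)(1 + x) \le \sqrt{(n-1)(1 - x^2)}.
\]
Squaring and dividing by $(n-1)(1+x) > 0$, we get $(n-1)(1+x) \le 1 - x$. Thus $x \le -1 + \frac2n$, which is a contradiction.
\end{proof}

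\subsection{Proof of Theorem \ref{thmB}} \label{s34}

After passing to the universal cover, we can assume that $M$ is oriented and $b_1(M) = 0$. Let $\epsilon$ be as in Proposition \ref{harm}. If $\frac14 R_g + \cF_g \ge 0$ then there is a nonzero $\psi \in \Ker(D_g)$. By the Lichnerowicz formula, $\psi$ is parallel, hence nowhere zero, and
\begin{equation} \label{zero}
\Big\langle \Big( \frac14 R_g + \cF_g \Big) \psi, \psi \Big\rangle = 0
\end{equation}
at every point.

For part 1, equation (\ref{Ftw}) gives $F = \sum_a \alpha_a \otimes \rho_a$ with $\rho_a = \frac12 \widehat c(\alpha_a)$. Since (\ref{square}) also holds for $\widehat c$, the bound (\ref{adm}) follows from (\ref{bianchi}). Apply Lemmas \ref{est} and \ref{alg} to the identity map from $(M,g)$ to $(M,g_0)$. They give
\[
\frac14 R_g + \cF_g \ge \frac14 \left( R_g - \Phi(\Id) \right) \ge \frac14 \left( R_g - R_{g_0} \right) \ge 0.
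\]
Then (\ref{zero}) shows that $R_g = R_{g_0} = \Phi(\Id)$. Under the Ricci condition, Lemma \ref{alg} implies that $g = g_0$.

For part 2, note that $\cW = \frac14 R_{g_0} + \cF_{g_0}$ is nonnegative, with kernel $\Lambda^0 \oplus \Lambda^n$. At a given point, choose a $g_0$-orthonormal basis $\{u_i\}$ and numbers $\mu_i \in (0,1]$ such that the vectors $e_i = \mu_i u_i$ are $g$-orthonormal. Then $c_i = c_0(u_i)$ and
\[
\cF_g = \sum_{i<k} \mu_i \mu_k \, c_i c_k \, F(u_i, u_k).
\]
This expression is affine in each $\mu_i$. Given $I \subset \{1, \ldots, n\}$, put $c_I = \prod_{i \in I} c_i$. If we set $\mu_i = -1$ for $i \in I$ and $\mu_i = 1$ for $i \notin I$ then the expression becomes $c_I^{-1} \cF_{g_0} c_I$. Hence
\[
\frac14 R_g + \cF_g = \frac14 (R_g - R_{g_0}) + \sum_I w_I \, c_I^{-1} \cW c_I, \qquad
w_I = \prod_{i \in I} \frac{1 - \mu_i}{2} \prod_{i \notin I} \frac{1 + \mu_i}{2}.
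\]
Every term on the right is nonnegative. From (\ref{zero}), $\cW c_I \psi = 0$ whenever $w_I > 0$. Taking $I = \emptyset$ shows that $\psi \in \Lambda^0 \oplus \Lambda^n$. If some $\mu_i$ were less than one then $w_{\{i\}} > 0$, and $c_i \psi$ would be a nonzero element of $\Lambda^1 \oplus \Lambda^{n-1}$ in the kernel of $\cW$. Thus all $\mu_i = 1$ and $g = g_0$. This proves Theorem \ref{thmB}.

\end{document}
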